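\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ird}{\int_{\R^2}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Ground states of modified Schr\"odinger--Chern--Simons equations]
{A short proof of the existence of ground states for modified Schr\"odinger--Chern--Simons equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J62, 35J20, 35Q60}
\keywords{radial ground state, Chern--Simons gauge field, quasilinear equation, fibering method}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of d'Avenia, Pomponio and Watanabe: the modified Schr\"odinger equation with a Chern--Simons gauge field has a positive radial ground state for every power $p>5$. The solution is found by freely minimizing a dilation invariant functional. Its regularity and least energy property are read off from the radial ordinary differential equation. The companion non-existence result for $1<p<5$ follows in a few more lines.
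\end{abstract}

\maketitle

\section{Introduction}

This note deals with radial solutions $u:\R^2\to\R$ of the equation
\begin{equation}\label{eq}
-\Delta u+\omega u-\mu u\Delta u^2+qV_u(1+\mu u^2)u+qW_u u=\lambda|u|^{p-1}u
\quad\hbox{in }\R^2.
\end{equation}
Here $\omega,\mu,q,\lambda>0$ and $p>1$. We regard radial functions as functions of $r=|x|$, and
\[
h_u(r)=\int_0^r su^2(s)\,ds,\qquad
V_u(r)=\frac{h_u^2(r)}{r^2},\qquad
W_u(r)=\int_r^\infty\frac{h_u(s)}{s}\big(2+\mu u^2(s)\big)u^2(s)\,ds .
\]
The equation was introduced by d'Avenia, Pomponio and Watanabe \cite{DPW} to describe standing waves of a quasilinear Schr\"odinger field interacting with a Chern--Simons gauge field. Its physical derivation is in \cite[Section 2]{DPW}.

Two limiting cases were known earlier. For $q=0$ the gauge field disappears, and solutions were obtained by a change of unknown \cite{CJ,LWW1} and by minimization under a Nehari or Nehari--Pohozaev constraint \cite{LWW2,RS}. For $\mu=0$ the equation is semilinear. Byeon, Huh and Seok \cite{BHS} solved it for $p>3$ with a Nehari--Pohozaev constraint, and Pomponio and Ruiz \cite{PR} analysed the range $1<p<3$. A constraint of the same kind is used for the full equation in \cite{DPW}, and again by Xiao and Zhu \cite{XZ}, who allow a potential and more general nonlinearities.

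The setting is that of \cite{DPW}. With a subscript $r$ indicating radial functions, let
\[
\X=\{u\in H^1_r(\R^2): u^2\in H^1(\R^2)\},
\]
and collect the terms of \eqref{eq} that contain no derivatives in
\[
f_u=(\omega+qW_u)u+qV_u(1+\mu u^2)u-\lambda|u|^{p-1}u .
\]
A \emph{weak solution} is a function $u\in\X$ such that
\begin{equation}\label{weak}
\ird\Big\{(1+2\mu u^2)\nabla u\cdot\nabla\varphi+2\mu u|\nabla u|^2\varphi+f_u\varphi\Big\}\,dx=0
\quad\hbox{for all }\varphi\in C^\infty_{0,r}(\R^2).
\end{equation}
The energy, with its terms grouped according to their scaling, is
\begin{equation}\label{energy}
I(u)=\frac\omega2\|u\|_2^2+S(u)+T(u)-F(u),
\end{equation}
where
\begin{gather*}
S(u)=\frac12\ird\big(|\nabla u|^2+qV_uu^2\big)\,dx,\qquad
T(u)=\frac\mu4\ird\big(|\nabla (u^2)|^2+qV_uu^4\big)\,dx,\\
F(u)=\frac{\lambda}{p+1}\ird|u|^{p+1}\,dx .
\end{gather*}
Our purpose is to give a simpler proof of the main theorem of \cite{DPW}.

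\begin{theorem}\label{main}
Let $p>5$ and $\omega,\mu,q,\lambda>0$. There is a positive solution $u\in\X\cap C^2(\R^2)$ of \eqref{eq} which is a radial ground state: $I(u)\le I(v)$ for every weak solution $v\in\X\setminus\{0\}$.
\end{theorem}

The second theorem of \cite{DPW} comes as a by-product, in the following explicit form.

\begin{theorem}\label{thm2}
Let $1<p<5$ and $\mu,q,\lambda>0$. If
$\omega\ge\bar\omega:=\lambda\big(\lambda/(\mu\sqrt q)\big)^{\frac{p-1}{5-p}}$,
then $u=0$ is the only weak solution of \eqref{eq}.
\end{theorem}

For Theorem \ref{main} we minimize, over all of $\X\setminus\{0\}$, the functional
\begin{equation}\label{J}
J(u)=\sup_{t>0}I(u_t),\qquad u_t(x)=t\,u(tx).
\end{equation}
This shortens the proof of \cite{DPW} in three ways.
\begin{itemize}
\item Since $J$ is dilation invariant, a minimizing sequence can be normalized by $F(u_n)=1$. It is then bounded simply because $I\le J$, and it cannot vanish. No coercivity estimate or lower bound on a constraint is needed, and Fatou's lemma suffices for the nonlocal terms.
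\item A suitably dilated minimizer solves the equation by the chain rule for a function of two real variables. This replaces the deformation argument.
\item An integrating factor removes the term $u|\nabla u|^2$ from the radial equation. This gives both $C^2$ regularity and the single integral identity that we need. It replaces the De Giorgi iteration, the $C^{1,\alpha}$ theory for quasilinear equations and the Schauder estimates.
\end{itemize}

The individual devices have a history. The dilation $u_t$ was used by Berestycki and Cazenave \cite{BC} and, for $q=0$, by Colin, Jeanjean and Squassina \cite{CJS}. Differentiating a maximum along fibres is standard in the Nehari method \cite{SW} and in problems with prescribed mass \cite{JL,GZ}. Normalizing a minimizing sequence by scale invariance is as in Weinstein \cite{W}; for $\mu=\omega=0$, Marinho and Perera \cite{MP} recently used the same dilation to obtain a ground state by direct minimization. An inf-max formula for the least energy, with another scaling, and the passage to the limit along a fibre already occur in \cite{DPW}. Our integrating factor is the derivative of the change of unknown of \cite{CJ,LWW1}, and the last step at $r=0$ follows Berestycki and Lions \cite{BL}. The contribution of this note is to combine these devices so that the technical parts of the earlier proof are no longer needed.

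Besides basic facts on Sobolev spaces, we quote only two classical results:
\begin{enumerate}
\item[(A)] the embedding $H^1_r(\R^2)\subset L^s(\R^2)$ is compact for $2<s<\infty$ \cite{St};
\item[(B)] if $u\in C^2(\R^2)$, $u\ge0$ and $\Delta u\le Cu$ for a constant $C\ge0$, then $u>0$ or $u\equiv0$ \cite[Theorem 3.5]{GT}.
\end{enumerate}

Section \ref{se:pre} contains the first variation of $I$ and the properties of weak solutions. Theorem \ref{main} is proved in Section \ref{se:main}, and Theorem \ref{thm2} in Section \ref{se:non}.

\section{Variational setting and preliminary results}\label{se:pre}

In this section $p>1$ is arbitrary, and constants $C$ may depend on the functions involved. Recall that every $u\in H^1_r(\R^2)$ lies in $L^s(\R^2)$ for $2\le s<\infty$. As a function of $r$ it lies in $H^1_{\rm loc}(0,\infty)$, so it is continuous for $r>0$. We begin with routine facts on the nonlocal terms (compare \cite{BHS,DPW}).

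\begin{lemma}\label{le:basic}
Let $u\in\X$ and $\varphi\in C^\infty_{0,r}(\R^2)$.
\begin{enumerate}
\item[(i)] $V_u$ and $W_u$ are bounded. In particular $I(u)$ is finite and $f_u\in L^2(\R^2)$.
\item[(ii)] $u+\eps\varphi\in\X$ for all $\eps\in\R$, and the four terms of \eqref{energy} at $u+\eps\varphi$ are $C^1$ functions of $\eps$. The left side of \eqref{weak} equals $\frac{d}{d\eps}I(u+\eps\varphi)|_{\eps=0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For radial $g\in L^2(\R^2)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int_0^r s|g(s)|\,ds\le r\|g\|_2 .
\end{equation}

(i) Taking $g=u^2$ we get $h_u\le Cr$, so $V_u$ is bounded. Since $|x|^{-1}\in L^{3/2}(\R^2)+L^\infty(\R^2)$, we also get
\[
0\le W_u\le W_u(0)\le C\ird\frac{u^2+u^4}{|x|}\,dx<\infty .
\]

(ii) Both $u+\eps\varphi$ and its square are polynomials in $\eps$ with coefficients in $H^1_r(\R^2)$. Moreover
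\[
h_{u+\eps\varphi}=h_u+2\eps k+\eps^2h_\varphi,\qquad k(r)=\int_0^r su\varphi\,ds,
\]
so by \eqref{CS} $V_{u+\eps\varphi}$ is a polynomial in $\eps$ with bounded coefficients. Hence the first three terms of \eqref{energy} are polynomials in $\eps$, while $F$ is $C^1$ on $L^{p+1}(\R^2)$. Differentiating with $V_u$ held fixed produces every term of \eqref{weak} except the one containing $W_u$. By Fubini's theorem, the variation of $V_u$ supplies that term:
\[
q\ird\frac{4h_uk}{r^2}\Big(\frac{u^2}2+\frac{\mu u^4}4\Big)dx
=2\pi q\int_0^\infty\frac{h_u}{r}(2+\mu u^2)u^2\,k\,dr
=q\ird W_uu\varphi\,dx.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:reg}
Every weak solution $u$ belongs to $C^2(\R^2)$ and satisfies \eqref{eq} pointwise. If $u\ge0$ and $u\not\equiv0$, then $u>0$.
\end{proposition}

\begin{proof}
Put $a=1+2\mu u^2$. By \eqref{weak}, in the sense of distributions on $(0,\infty)$,
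\begin{equation}\label{ode}
(rau')'=r\big(2\mu u(u')^2+f_u\big).
\end{equation}
The right side is locally integrable, so $u'$ is continuous. Then the right side is continuous, so $u\in C^2(0,\infty)$. As $a'=4\mu uu'$, we can rewrite \eqref{ode} as
\begin{equation}\label{y}
y'=\frac{rf_u}{\sqrt a},\qquad\hbox{where } y=r\sqrt a\,u' .
\end{equation}
By \eqref{CS} with $g=f_u$, we have $\int_0^r|y'|\,ds\le Cr$. Thus $y$ has a limit at $0$. This limit is zero, because $\int_0^\infty y^2r^{-1}\,dr=\int_0^\infty ra(u')^2\,dr<\infty$. It follows that $|u'|\le|y|/r\le C$, so $u$ extends continuously to $r=0$. Then $h_u=O(r^2)$, and $f_u$ extends continuously as well.

Integrating \eqref{y} from $0$ now gives $u'(r)/r\to\ell:=f_u(0)/(2a(0))$ as $r\to0$. Equation \eqref{ode} also reads
\begin{equation}\label{classical}
a\Big(u''+\frac{u'}r\Big)+2\mu u(u')^2=f_u,
\end{equation}
so $u''(r)\to\ell$ too. Since $u''$ and $u'/r$ are the eigenvalues of $D^2u$, we have $\nabla u\to0$ and $D^2u\to\ell\,{\rm Id}$ as $x\to0$. Hence $u\in C^2(\R^2)$, and \eqref{classical} is exactly \eqref{eq}.

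If $u\ge0$, then \eqref{classical} gives $\Delta u\le f_u/a\le(\omega+qW_u+qV_u)u\le Cu$, and (B) applies.
\end{proof}

The last preliminary result is the virial identity.

\begin{lemma}\label{le:virial}
Every weak solution $u$ satisfies $2S(u)+4T(u)=(p-1)F(u)$.
\end{lemma}

\begin{proof}
Keep $a$ and $y$ as above, and let
\[
G=(\omega+qW_u)\frac{u^2}2+qV_u\Big(\frac{u^2}2+\frac{\mu u^4}4\Big)-\frac{\lambda}{p+1}|u|^{p+1}.
\]
For $r>0$ we have
\begin{align}
(rauu')'&=r(1+4\mu u^2)(u')^2+rf_uu,\label{nehari}\\
(y^2/2)'&=r^2f_uu',\notag\\
(r^2G)'&=r^2f_uu'+r(\omega+qW_u)u^2-\frac{2\lambda}{p+1}\,r|u|^{p+1}.\notag
\end{align}
The first two lines follow from \eqref{ode} and \eqref{y}. In the third, the terms containing the derivatives of $W_u$ and of $r^2V_u=h_u^2$ cancel, because
\[
-r^2W_u'\,\frac{u^2}2=rh_uu^4\Big(1+\frac{\mu u^2}{2}\Big)=(h_u^2)'\Big(\frac{u^2}2+\frac{\mu u^4}4\Big).
\]
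Therefore $H=rauu'+y^2/2-r^2G$ satisfies $H(0)=0$ and
\begin{equation}\label{H}
H'=r\Big[(1+4\mu u^2)(u')^2+qV_u(1+\mu u^2)u^2-\lambda\frac{p-1}{p+1}|u|^{p+1}\Big].
\end{equation}
The integral of the bracket over $\R^2$ is $2S(u)+4T(u)-(p-1)F(u)$. For $r\ge1$ we have $|H|/r\le r\big(au^2+a(u')^2+|G|\big)$, which is integrable on $(1,\infty)$ because $u\in\X$ and $V_u,W_u$ are bounded. Hence $H(R_n)\to0$ along some sequence $R_n\to\infty$. Integrating \eqref{H} over $(0,R_n)$ and letting $n\to\infty$ proves the identity.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{se:main}

Let $p>5$, and let $u_t$ and $J$ be as in \eqref{J}. We have $h_{u_t}(r)=h_u(tr)$, and so $V_{u_t}(r)=t^2V_u(tr)$. A change of variables then gives, term by term,
\begin{equation}\label{scale}
I(u_t)=\frac\omega2\|u\|_2^2+t^2S(u)+t^4T(u)-t^{p-1}F(u).
\end{equation}
In particular $J\ge0$ and $J(|u|)=J(u)$. Also $J(u_t)=J(u)$, since $(u_t)_s=u_{ts}$.

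\begin{lemma}\label{le:fibre}
Let $u\in\X\setminus\{0\}$.
\begin{enumerate}
\item[(i)] The function $t\mapsto I(u_t)$ has exactly one critical point $t(u)>0$, and $J(u)=I(u_{t(u)})$.
\item[(ii)] If $t(u)=1$, then for every $\varphi\in C^\infty_{0,r}(\R^2)$,
\[
\frac{d}{d\eps}J(u+\eps\varphi)\Big|_{\eps=0}=\frac{d}{d\eps}I(u+\eps\varphi)\Big|_{\eps=0}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p>5$ and $S(u),F(u)>0$, the function
\begin{equation}\label{der}
t^{-3}\frac{d}{dt}I(u_t)=2S(u)t^{-2}+4T(u)-(p-1)F(u)t^{p-5}
\end{equation}
has negative derivative on $(0,\infty)$ and decreases from $+\infty$ to $-\infty$. This proves (i).

Now replace $u$ by $u+\eps\varphi$. By Lemma \ref{le:basic}(ii), the right sides of \eqref{scale} and \eqref{der} are $C^1$ in $(t,\eps)$. The implicit function theorem, applied to \eqref{der}, shows that $\tau(\eps)=t(u+\eps\varphi)$ is $C^1$ near $0$. With $\gamma(t,\eps)=I((u+\eps\varphi)_t)$, we have $J(u+\eps\varphi)=\gamma(\tau(\eps),\eps)$. Since $\tau(0)=1$ and $\partial_t\gamma(1,0)=0$, the chain rule gives (ii).
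\end{proof}

\begin{proposition}\label{pr:min}
The infimum $\sigma=\inf_{\X\setminus\{0\}}J$ is attained at a non-negative function.
\end{proposition}

\begin{proof}
Let $\{u_n\}$ be a minimizing sequence. After taking absolute values and dilating, we may assume that $u_n\ge0$ and $F(u_n)=1$. Then
\[
\frac\omega2\|u_n\|_2^2+S(u_n)+T(u_n)=I(u_n)+1\le J(u_n)+1\le C .
\]
So $\{u_n\}$ is bounded in $H^1(\R^2)$, hence in $L^4(\R^2)$, and $\{u_n^2\}$ is bounded in $H^1(\R^2)$ too. By (A), along a subsequence, $u_n\to u$ in $L^{p+1}(\R^2)$ and a.e., while $u_n\rightharpoonup u$ and $u_n^2\rightharpoonup u^2$ in $H^1(\R^2)$. Thus $u\in\X$, $u\ge0$ and $F(u)=1$. In particular $u\ne0$.

Fatou's lemma gives $h_u\le\liminf h_{u_n}$ pointwise. A second application gives
\[
\ird V_uu^{m}\,dx\le\liminf_{n\to\infty}\ird V_{u_n}u_n^{m}\,dx\qquad(m=2,4).
\]
By \eqref{scale} and the weak lower semicontinuity of the $L^2$ norm, we obtain for every $t>0$
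\[
I(u_t)\le\liminf_{n\to\infty}I\big((u_n)_t\big)\le\lim_{n\to\infty}J(u_n)=\sigma .
\]
Hence $J(u)=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u\ge0$ be the minimizer of Proposition \ref{pr:min}. Replacing $u$ by $u_{t(u)}$, we may assume that $t(u)=1$, so that $I(u)=J(u)=\sigma$. For every $\varphi\in C^\infty_{0,r}(\R^2)$, the function $\eps\mapsto J(u+\eps\varphi)$ has a local minimum at $0$. By Lemmas \ref{le:fibre}(ii) and \ref{le:basic}(ii), $u$ is therefore a weak solution. By Proposition \ref{pr:reg}, it is a positive solution of class $C^2$.

Let $v\in\X\setminus\{0\}$ be any weak solution. Lemma \ref{le:virial} and \eqref{der} show that $t(v)=1$. Hence
\[
I(v)=J(v)\ge\sigma=I(u).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{se:non}

As in \cite[Section 5]{DPW}, we combine the Nehari identity with a bound for the $L^6$ norm. Weighting that bound by $\sqrt q$ avoids any distinction of cases.

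\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u$ be a weak solution. The functions $rauu'$ and $h_uu^4$ vanish at $r=0$, and after division by $r$ they are integrable on $(1,\infty)$. So each tends to zero along some sequence $R_n\to\infty$. Integrating \eqref{nehari} and discarding non-negative terms, we get
\[
\omega\|u\|_2^2+4T(u)\le\lambda\ird|u|^{p+1}\,dx .
\]
Integrating $(h_uu^4)'=ru^6+2h_uu^2(u^2)'$, we get
\[
\mu\sqrt q\ird u^6\,dx\le2\mu\ird\sqrt{qV_u}\,u^2\,|\nabla(u^2)|\,dx\le4T(u).
\]
Consequently
\[
\ird u^2\big(\omega+\mu\sqrt q\,u^4-\lambda|u|^{p-1}\big)\,dx\le0 .
\]
Where $|u|^{5-p}\ge\lambda/(\mu\sqrt q)$ we have $\lambda|u|^{p-1}\le\mu\sqrt q\,u^4$, and elsewhere $\lambda|u|^{p-1}<\bar\omega\le\omega$. The bracket is thus positive everywhere, which forces $u=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
H. Berestycki, T. Cazenave,
\emph{Instabilit\'e des \'etats stationnaires dans les \'equations de Schr\"odinger et de Klein--Gordon non lin\'eaires},
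C. R. Acad. Sci. Paris S\'er. I Math. \textbf{293} (1981), 489--492.

\bibitem{BL}
H. Berestycki, P.-L. Lions,
\emph{Nonlinear scalar field equations. I. Existence of a ground state},
Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem{BHS}
J. Byeon, H. Huh, J. Seok,
\emph{Standing waves of nonlinear Schr\"odinger equations with the gauge field},
J. Funct. Anal. \textbf{263} (2012), 1575--1608.

\bibitem{CJ}
M. Colin, L. Jeanjean,
\emph{Solutions for a quasilinear Schr\"odinger equation: a dual approach},
Nonlinear Anal. \textbf{56} (2004), 213--226.

\bibitem{CJS}
M. Colin, L. Jeanjean, M. Squassina,
\emph{Stability and instability results for standing waves of quasi-linear Schr\"odinger equations},
Nonlinearity \textbf{23} (2010), 1353--1385.

\bibitem{DPW}
P. d'Avenia, A. Pomponio, T. Watanabe,
\emph{Standing waves of modified Schr\"odinger equations coupled with the Chern--Simons gauge theory},
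arXiv:1712.00592 (2017).

\bibitem{GZ}
Q. Gao, X. Zhang,
\emph{Normalized solutions of quasilinear Schr\"odinger equations in the general $L^2$-supercritical case},
arXiv:2606.28806 (2026).

\bibitem{GT}
D. Gilbarg, N. S. Trudinger,
\emph{Elliptic partial differential equations of second order},
2nd ed., Springer, Berlin, 1983.

\bibitem{JL}
L. Jeanjean, S.-S. Lu,
\emph{A mass supercritical problem revisited},
Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 174.

\bibitem{LWW1}
J.-Q. Liu, Y.-Q. Wang, Z.-Q. Wang,
\emph{Soliton solutions for quasilinear Schr\"odinger equations, II},
J. Differential Equations \textbf{187} (2003), 473--493.

\bibitem{LWW2}
J.-Q. Liu, Y.-Q. Wang, Z.-Q. Wang,
\emph{Solutions for quasilinear Schr\"odinger equations via the Nehari method},
Comm. Partial Differential Equations \textbf{29} (2004), 879--901.

\bibitem{MP}
A. J. Marinho, K. Perera,
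\emph{On the zero mass Chern--Simons--Schr\"odinger equation},
arXiv:2612.18748 (2026).

\bibitem{PR}
A. Pomponio, D. Ruiz,
\emph{A variational analysis of a gauged nonlinear Schr\"odinger equation},
J. Eur. Math. Soc. \textbf{17} (2015), 1463--1486.

\bibitem{RS}
D. Ruiz, G. Siciliano,
\emph{Existence of ground states for a modified nonlinear Schr\"odinger equation},
Nonlinearity \textbf{23} (2010), 1221--1233.

\bibitem{St}
W. A. Strauss,
\emph{Existence of solitary waves in higher dimensions},
Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{SW}
A. Szulkin, T. Weth,
\emph{The method of Nehari manifold},
in: Handbook of nonconvex analysis and applications, Int. Press, Somerville, MA, 2010, 597--632.

\bibitem{W}
M. I. Weinstein,
\emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates},
Comm. Math. Phys. \textbf{87} (1983), 567--576.

\bibitem{XZ}
Y. Xiao, C. Zhu,
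\emph{New results on the existence of ground state solutions for generalized quasilinear Schr\"odinger equations coupled with the Chern--Simons gauge theory},
Electron. J. Qual. Theory Differ. Equ. (2021), No. 73, 1--17.

\end{thebibliography}

\end{document}
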